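\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}
\numberwithin{equation}{section}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\cX}{\mathcal{X}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\Witt}{\mathcal{W}itt}
\newcommand{\Cl}{\mathrm{Cl}}
\newcommand{\Sp}{\mathrm{Sp}}
\newcommand{\SL}{\mathrm{SL}}
\newcommand{\Bil}{\mathsf{Bil}}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\FPdim}{\mathrm{FPdim}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\bs}{\boxtimes^s}
\newcommand{\hA}{\widehat{A}}
\newcommand{\ket}[1]{|#1\rangle}

\theoremstyle{definition}
\newtheorem{Definition}{Definition}[subsection]
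\newtheorem{Example}[Definition]{Example}
\theoremstyle{plain}
\newtheorem{Theorem}[Definition]{Theorem}
\newtheorem{Proposition}[Definition]{Proposition}
\newtheorem{Lemma}[Definition]{Lemma}
\newtheorem{Corollary}[Definition]{Corollary}
\theoremstyle{remark}
\newtheorem{Remark}[Definition]{Remark}

\title{\huge Twisted Witt Groups and Clifford Groups\\ for Duality Defects}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Bhardwaj, D\'ecoppet, Sch\"afer-Nameki and Yu attached a generalized Witt group $\Witt(A,s)$ to a finite abelian group $A$ with a syllepsis $s$, in order to describe duality defects in (3+1)d. We determine this group for every $A$ and every $s$, degenerate or not. It is the central product, over the eighth roots of unity, of the ordinary Witt group and a finite Clifford group made of Gauss sums in the twisted group algebra of $A$. This proves both of their conjectures on $\Witt(A,s)$, and shows that the $\Z/2$-valued obstruction in their exact sequence always vanishes. When $A=B\oplus\widehat B$ comes from a one-form symmetry $B$, we also decide when the ordinary Witt group splits off. This happens exactly when the Sylow 2-subgroup of $B$ is $\bigoplus_i\Z/2^{k_i}$ with $k_1\geq2$ and $k_{i+1}\geq k_i+2$. The proofs use only fusion 1-categories and finite groups.
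\end{abstract}

\tableofcontents

\section{Introduction}

A (3+1)d theory that is invariant under gauging a finite one-form symmetry $B$ carries non-invertible duality defects \cite{CCHLS,KOZ}. Bhardwaj, D\'ecoppet, Sch\"afer-Nameki and Yu \cite{BDSY} describe the resulting symmetries as graded extensions of the fusion 3-category $\mathbf{3Vect}(B[1])$. The first datum of such an extension is a homomorphism to the Brauer--Picard group, which they identify with a generalized Witt group $\Witt(B\oplus\widehat B,\varsigma)$. The group $\Witt(A,s)$ is defined for any finite abelian group $A$ and any bicharacter $s$ on $A$, called the syllepsis. Its elements are classes of $A$-graded braided fusion categories, multiplied by a Deligne product twisted by $s$.

For $A=B\oplus\widehat B$ with its canonical syllepsis, the main structural result of \cite[Section 5.2]{BDSY} is an exact sequence
\begin{equation}\label{eq:BDSY}
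0\to\Witt\to\Witt(A,s)\to \Sp(A)\ltimes H^5(A[3];\C^\times)\to\Z/2\,,
\end{equation}
where $\Witt$ is the Witt group of \cite{DMNO} and $H^n(A[k];-)$ is the cohomology of $K(A,k)$. The last map and the extension are not determined there. Two conjectures are made for arbitrary $A$, in which the superscript $pt$ denotes the subgroup generated by pointed categories:
\begin{enumerate}[label=(C\arabic*)]
\item $\Witt(A,\mathsf{triv})\cong\Witt\oplus H^4(A[2];\C^\times)$.
\item For every $s$, the map $\Witt^{pt}(A,s)/\Witt^{pt}\to\Witt(A,s)/\Witt$ is an isomorphism.
\end{enumerate}

The closest later work is that of Inamura, Wojdel, Fidkowski and Sch\"afer-Nameki \cite{IWFS}, who compute the pointed group for $B=\Z/p$ with $p$ prime. They find a split extension for odd $p$, and the one-qubit Clifford group for $p=2$. They leave open the case of general $B$, including cyclic groups of composite order. Johnson-Freyd, Ostrik and Yu \cite{JOY} prove the zero-form analogue $\Witt(\mathbf{Rep}(G))\cong\Witt\oplus H^4(G;\C^\times)$ of (C1). In this paper we compute the full group $\Witt(A,s)$, non-pointed classes included, for all $A$ and $s$.

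\subsubsection*{Mathematical Content}

Let $\Gamma(A,s)$ be the finite set of pairs $(T,Q)$, where $T:\hA\to A$ is a homomorphism and $Q$ is a quadratic form on $\hA$, such that
\begin{equation}\label{eq:Gamma}
\frac{Q(\chi\psi)}{Q(\chi)Q(\psi)}=\chi(T\psi)\,s(T\chi,T\psi)\qquad(\chi,\psi\in\hA).
\end{equation}
It is a group under the product \eqref{eq:law} below. Our first result, Theorem \ref{thm:exact}, is a central extension
\begin{equation}\label{eq:main}
1\to\Witt\to\Witt(A,s)\to\Gamma(A,s)\to1
\end{equation}
in which every element of $\Gamma(A,s)$ is realized by an explicit pointed category. It implies (C1) and (C2), and shows that the last map in \eqref{eq:BDSY} is zero.

Our second result, Theorem \ref{thm:central}, identifies the extension. A pointed category has a Gauss sum with values in the twisted group algebra $\C^s[A]$. These sums form a finite group $\Cl(A,s)$ whose scalars are the eighth roots of unity $\mu_8$, and
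\[
\Witt(A,s)\;\cong\;\big(\Witt\times\Cl(A,s)\big)/\mu_8\,.
\]
For $A=B\oplus\widehat B$, the group $\Cl(A,s)$ is, up to scalars, the centralizer of charge conjugation in the Clifford group of $B$.

Our third result, Theorem \ref{thm:split}, decides when \eqref{eq:main} splits for $A=B\oplus\widehat B$. Write the Sylow 2-subgroup of $B$ as $\bigoplus_{i=1}^r\Z/2^{k_i}$ with $0=k_0<k_1\leq\dots\leq k_r$. The extension splits if and only if $k_i-k_{i-1}\geq2$ for all $i$. For instance, it splits for $B=\Z/4$ and $B=\Z/8\oplus\Z/32$, but not for $B=\Z/2$ or $B=\Z/4\oplus\Z/8$.

Several of our tools adapt known ideas. Representing characters of the grading group by invertible objects is standard for modular categories \cite{GN}, and splitting off a pointed factor is in the spirit of \cite{HLS}. The map $T$ is a version of Wall's parametrization of classical groups \cite{Wall}. The link between Gauss sums and projective representations of symplectic groups is due to Weil \cite{Weil}. See \cite{Ladisch} for groups of odd order, where the Weil representation is known to be linearizable, and \cite{GH,FP} for the obstructions that appear when $B$ is a power of a cyclic group of even order. Our splitting was suggested by the odd theta characteristic and the paramodular form of weight $1/2$ in \cite{GrN}. The splitting problem solved in \cite{Galindo,KT} is a different one, as it concerns the projective Clifford group over the symplectic group.

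\subsubsection*{Structure}

Section \ref{sec:physics} gives the physical meaning of our invariants. Section \ref{sec:setting} fixes the definitions and proves a criterion for invertibility. Section \ref{sec:witt} establishes \eqref{eq:main} and the two conjectures. Section \ref{sec:clifford} treats Gauss sums, the central product and the splitting criterion. Section \ref{sec:outlook} lists what remains open.

\section{Physical Context and Motivation}\label{sec:physics}

This section is not used in the proofs. The SymTFT of a one-form symmetry $B$ is a (4+1)d gauge theory whose surface operators form the group $A=B\oplus\widehat B$. Its invertible codimension-one defects can end on three-dimensional twist defects. The lines on a twist defect form a braided fusion category, graded by the bulk surface attached to each line.

We will see that a twist defect always contains a distinguished abelian line $\phi(\chi)$ for each $\chi\in\hA$, whose braiding measures this grading. The pair $(T,Q)$ records the surface attached to $\phi(\chi)$ and the spin of $\phi(\chi)$. The sequence \eqref{eq:main} says that these data determine the bulk defect up to stacking its boundary with a decoupled (2+1)d TFT. When the sequence does not split, such decoupled theories cannot be removed from the fusion rules by any choice of representatives.

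All our theorems concern the group $\Witt(A,s)$, which is defined in terms of 1-categories. Its identification with the Brauer--Picard group of $\mathbf{3Vect}(B[1])$ in \cite{BDSY} rests on higher categorical assumptions stated there. We need that identification only to interpret the results.

\section{Categorical Setting}\label{sec:setting}

\subsection{Recollections}

We work over $\C$ and put $\zeta_n=e^{2\pi i/n}$. In a braided category we write $c$ for the braiding and $M_{X,Y}=c_{Y,X}c_{X,Y}$ for the monodromy. A quadratic form on a finite abelian group is an even function $q$ to $\C^\times$ such that $\Bil(q)(x,y)=q(x+y)/q(x)q(y)$ is a bicharacter. Every symmetric bicharacter arises in this way. We use the following standard facts.

\begin{enumerate}[label=(F\arabic*)]
\item The center $\cZ(\cC)$ of a fusion category is non-degenerate. In a non-degenerate braided fusion category $\cD$, a fusion subcategory $\mathcal K$ and its centralizer $\mathcal K'$ satisfy $\FPdim\mathcal K\cdot\FPdim\mathcal K'=\FPdim\cD$ \cite[Section 3]{DGNO}.
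\item Let $R$ be a connected \'etale algebra in a non-degenerate $\cD$. The category $\cD_R^{loc}$ of local modules is non-degenerate and Witt equivalent to $\cD$. A Lagrangian algebra in $\cD_R^{loc}$ is a Lagrangian algebra in $\cD$. If $L\in\cD$ is Lagrangian, the free module functor lifts to a braided equivalence $\cD\simeq\cZ(\cD_L)$. Such an $L$ exists if and only if $[\cD]=1$ in $\Witt$ \cite[Sections 3--5]{DMNO}.
\item Pointed braided fusion categories correspond to premetric groups $(G,q)$ through $q(x)=c_{x,x}$. The sum $\sum_xq(x)$ lies in $\mathbb R_{\geq0}\cdot\mu_8$. On metric groups, $|G|^{-1/2}\sum_xq(x)$ defines a homomorphism $\Witt^{pt}\to\mu_8$. The classes of metric $p$-groups form a subgroup of $\Witt$ of order $4$ for odd $p$ and of order $16$ for $p=2$, on which the parity of $\log_p|G|$ is well defined \cite[Appendix A]{DGNO}, \cite[Section 5.3]{DMNO}.
\end{enumerate}

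By (F3), the classes of metric $p$-groups of square order form a group of order $2$ for odd $p$. Its generator is the anisotropic plane, with normalized Gauss sum $-1$. For $p=2$ they form a group of order $8$, which contains the class of $(\Z/4,\zeta_8^{x^2})$. This class has normalized Gauss sum $\zeta_8$, so it is a generator. We obtain an embedding
\[
j:\mu_8\to\Witt,\qquad j(\zeta_8)=[(\Z/4,\zeta_8^{x^2})].
\]
The element $j(-1)$ is the class of the three-fermion theory.

\subsection{Twisted Products}

Fix a finite abelian group $A$ and a bicharacter $s$ on $A$, and put $\omega(a,b)=s(a,b)/s(b,a)$. Gradings are by $A$ and need not be faithful. We write $|X|$ for the degree of a homogeneous object. The center of a graded fusion category is again graded.

We recall the definitions of \cite[Section 5.2]{BDSY}. For graded braided fusion categories, $\cB_1\bs\cB_2$ is the Deligne product with the sum of the gradings and the braiding
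\[
c_{X_1\boxtimes X_2,Y_1\boxtimes Y_2}=s(|X_2|,|Y_1|)\;c_{X_1,Y_1}\boxtimes c_{X_2,Y_2}.
\]
This product is associative, and its monodromy is
\begin{equation}\label{eq:mon}
M_{X_1\boxtimes X_2,Y_1\boxtimes Y_2}=s(|X_2|,|Y_1|)\,s(|Y_2|,|X_1|)\;M_{X_1,Y_1}\boxtimes M_{X_2,Y_2}.
\end{equation}
The twisted reverse $\cB^\dagger$ is $\cB$ with the braiding $s(|X|,|Y|)\,c_{Y,X}^{-1}$. The braiding of $\cB^{\dagger\dagger}$ is $\omega(|X|,|Y|)\,c_{X,Y}$. So the identity functor, with tensor structure rescaled by $s$, gives $\cB^{\dagger\dagger}\simeq\cB$.

\begin{Definition}
We say that $\cB_1$ is \emph{$A$-Witt equivalent} to $\cB_2$ if there is a graded fusion category $\cC$ and a fully faithful graded braided functor $\cB_1\to\cZ(\cC)$ whose image has centralizer equivalent to $\cB_2^{rev}$ as a graded braided category. We say that $\cB$ is \emph{$A$-Witt trivial} if $\cB\simeq\cZ(\cC)$ as graded braided categories for some $\cC$. It is \emph{$s$-invertible} if $\cB\bs\cB^\dagger$ is $A$-Witt trivial. The group $\Witt(A,s)$ consists of the $s$-invertible categories modulo $A$-Witt equivalence, with product $\bs$.
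\end{Definition}

That this is a group will be reproved in Lemma \ref{lem:group}.

\subsection{Invertibility}

\begin{Definition}
A simple object $X\in\cB$ \emph{represents} $\chi\in\hA$ if
\[
M_{X,Y}=\chi(|Y|)\,s(|X|,|Y|)\,\mathrm{id}
\]
for every homogeneous $Y$. It is \emph{$s$-transparent} if it represents the trivial character.
\end{Definition}

Testing against $Y_1\boxtimes\one$ and $\one\boxtimes Y_2$ in \eqref{eq:mon} gives
\begin{equation}\label{eq:rep}
X_1\boxtimes X_2\text{ represents }\chi\iff
\begin{cases}X_1\text{ represents }\chi,\text{ and}\\ X_2\text{ represents }\chi\cdot\omega(|X_1|,-).\end{cases}
\end{equation}

Let $\cC$ be a graded fusion category. For $\chi\in\hA$, let $\one_\chi\in\cZ(\cC)$ be the unit object with half-braiding $\chi(|-|)$. It has degree $0$ and trivial self-braiding, and it represents $\chi$. Let $\vartheta$ be the graded monoidal automorphism of $\cZ(\cC)$ that multiplies the half-braiding of a homogeneous object $Z$ by $s(|Z|,|-|)$. On underlying objects,
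\begin{equation}\label{eq:theta}
c_{\vartheta Z,\vartheta Z'}=s(|Z|,|Z'|)\,c_{Z,Z'},\qquad M_{\vartheta Z,Z'}=s(|Z|,|Z'|)\,M_{Z,Z'}.
\end{equation}

\begin{Lemma}\label{lem:equiv}
Suppose that $\one$ is the only $s$-transparent simple object of $\cB_1$. Then $\cB_1$ is $A$-Witt equivalent to $\cB_2$ if and only if $\cB_1\bs\cB_2^\dagger$ is $A$-Witt trivial.
\end{Lemma}

\begin{proof}
Suppose that $\cB_1\subset\cZ(\cC)$ has centralizer $\cB_2^{rev}$. By \eqref{eq:theta}, $\vartheta(\cB_2^{rev})\simeq\cB_2^\dagger$, and $M_{\vartheta Y,X}=s(|Y|,|X|)$ for $X\in\cB_1$ and $Y\in\cB_2^{rev}$. Hence
\[
\Phi:\cB_1\bs\cB_2^\dagger\to\cZ(\cC),\qquad X\boxtimes Y\mapsto X\otimes\vartheta Y,
\]
with tensor structure given by $c_{X',\vartheta Y}^{-1}:\vartheta Y\otimes X'\to X'\otimes\vartheta Y$, is a graded braided functor. If $X,Y$ are simple and $X\otimes\vartheta Y$ contains $\one$, then $X^*\cong\vartheta Y$. So $X^*$ is $s$-transparent in $\cB_1$, and $X$ and $Y$ are both trivial. Thus $\Phi$ is fully faithful. By (F1) it is an equivalence.

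Conversely, suppose $\cB_1\bs\cB_2^\dagger\simeq\cZ(\cC)$. By \eqref{eq:mon} and \eqref{eq:theta}, $\vartheta^{-1}(\cB_2^\dagger)$ is a copy of $\cB_2^{rev}$ that centralizes $\cB_1$. By (F1) it is the whole centralizer.
\end{proof}

\begin{Proposition}\label{prop:inv}
A graded braided fusion category $\cB$ is $s$-invertible if and only if $\one$ is its only $s$-transparent simple object. In that case each $\chi\in\hA$ is represented by a unique simple object $\phi(\chi)$, and $\phi$ is a homomorphism from $\hA$ to the group of invertible objects. The class of $s$-invertible categories is closed under $\bs$ and $\dagger$.
\end{Proposition}

\begin{proof}
If $X$ is $s$-transparent, then \eqref{eq:mon} shows that $X\boxtimes X^*$ has trivial monodromy with every object of $\cB\bs\cB^\dagger$. If this category is a center, $X$ must be trivial. Conversely, the centralizer of $\cB$ in $\cZ(\cB)$ is $\cB^{rev}$. So if $\one$ is the only $s$-transparent simple object, the previous proof gives an equivalence
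\[
\Phi:\cB\bs\cB^\dagger\simeq\cZ(\cB),
\]
and the underlying object of $\Phi(X\boxtimes Y)$ is $X\otimes Y$.

Write $\one_\chi\cong\Phi(X\boxtimes Y)$ with $X,Y$ simple. Then $X\otimes Y\cong\one$, so $X$ is invertible, and it represents $\chi$ by \eqref{eq:rep}. If a simple object $X'$ also represents $\chi$, then $X'\otimes X^*$ is simple and $s$-transparent, so $X'\cong X$. Uniqueness implies that $\phi$ is a homomorphism.

Closure under $\bs$ follows from \eqref{eq:rep}. Finally, let $X$ be $s$-transparent in $\cB^\dagger$. This means that $M_{X,Y}=s(|Y|,|X|)$ in $\cB$. By \eqref{eq:mon}, $\Phi(X\boxtimes\one)$ then has the same monodromy as $\one_\chi$ with every object, where $\chi=s(-,|X|)$. As $\cZ(\cB)$ is non-degenerate, $\Phi(X\boxtimes\one)\cong\one_\chi$. Hence $X\cong\one$.
\end{proof}

A pointed graded braided category is a triple $(G,q,f)$, where $f:G\to A$ is the degree. We always take $q(x)=c_{x,x}$, which differs from the normalization in \cite{BDSY}. The twisted product has quadratic form
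\begin{equation}\label{eq:ptprod}
q(x_1,x_2)=q_1(x_1)\,q_2(x_2)\,s(f_2x_2,f_1x_1),
\end{equation}
and the twisted reverse has quadratic form $s(fx,fx)/q(x)$. By Proposition \ref{prop:inv}, the triple is $s$-invertible exactly when the bicharacter
\[
m(x,y)=\Bil(q)(x,y)/s(fx,fy)
\]
is non-degenerate. In that case $\phi$ is characterized by $m(\phi(\chi),y)=\chi(fy)$. The classes of such triples make up the subgroup $\Witt^{pt}(A,s)$.

\section{The Structure of Twisted Graded Witt}\label{sec:witt}

\subsection{A Finite Invariant}

For an $s$-invertible category $\cB$, set
\[
T\chi=|\phi(\chi)|,\qquad Q(\chi)=c_{\phi(\chi),\phi(\chi)},\qquad\gamma(\cB)=(T,Q).
\]
Evaluating $M_{\phi(\chi),\phi(\psi)}$ gives \eqref{eq:Gamma}, so $\gamma(\cB)\in\Gamma(A,s)$. By \eqref{eq:rep}, $\gamma(\cB_1\bs\cB_2)$ is the pair $(T,Q)=(T_1,Q_1)\cdot(T_2,Q_2)$ given by
\begin{equation}\label{eq:law}
\begin{aligned}
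T\chi&=T_1\chi+T_2\chi',\\
Q(\chi)&=Q_1(\chi)\,Q_2(\chi')\,s(T_2\chi',T_1\chi),
\end{aligned}
\qquad\text{where }\chi'=\chi\cdot\omega(T_1\chi,-).
\end{equation}

\begin{Proposition}\label{prop:real}
Every element of $\Gamma(A,s)$ is the invariant of a pointed $s$-invertible category. If $A$ is a $p$-group, its group of simple objects can be taken to be a $p$-group. The product \eqref{eq:law} makes $\Gamma(A,s)$ a group with unit $(0,1)$.
\end{Proposition}

\begin{proof}
Given $(T,Q)$, let $G=\hA\oplus A$ with
\[
f(\chi,a)=T\chi+a,\qquad q(\chi,a)=Q(\chi)\,\chi(a)\,s(T\chi,a).
\]
By \eqref{eq:Gamma}, $m((\chi,0),y)=\chi(fy)$ for all $y\in G$. So the right kernel $K$ of $m$ lies in $\ker f$, and it therefore equals the intersection of $\ker f$ with the radical of $\Bil(q)$. Thus $f$ and $m$ descend to $G/K$, where $m$ is non-degenerate.

The restriction $q|_K$ is a character with values $\pm1$. It is trivial on $K\cap2G$, because $q(2x)=\Bil(q)(2x,x)$. Hence it extends to a character $\varepsilon:G\to\{\pm1\}$. The quadratic form $q\varepsilon$ has the same bicharacter as $q$ and descends to $G/K$. The triple $(G/K,q\varepsilon,f)$ is $s$-invertible, with invariant $(T,Q\varepsilon_0)$, where $\varepsilon_0(\chi)=\varepsilon(\chi,0)$.

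The pair $(0,\varepsilon_0)$ also lies in $\Gamma(A,s)$. For this pair the construction gives $K=0$, so it is realized with no sign correction. By \eqref{eq:law}, $(0,\varepsilon_0)\cdot(T,Q\varepsilon_0)=(T,Q)$. This proves the first two claims.

Since $\gamma$ is surjective and multiplicative, $\Gamma(A,s)$ is a monoid with unit $\gamma(\mathbf{Vect})=(0,1)$. In $\cB\bs\cB^\dagger\simeq\cZ(\cB)$ we have $\phi(\chi)=\one_\chi$, so $\gamma(\cB)\gamma(\cB^\dagger)=(0,1)$. Hence the monoid is a group.
\end{proof}

\subsection{The Exact Sequence}

In this subsection all graded braided categories are $s$-invertible. For a non-degenerate category $\cT$, we write $[\cT]\in\Witt$ for its class after forgetting the grading.

\begin{Lemma}\label{lem:kernel}
\begin{enumerate}[label=(\roman*)]
\item If $\gamma(\cT)=(0,1)$, then $\cT$ is non-degenerate.
\item If $\gamma(\cT)=\gamma(\cX\bs\cY)=(0,1)$, then $[\cX\bs\cT\bs\cY]=[\cT]\,[\cX\bs\cY]$.
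\item A category $\cT$ is $A$-Witt trivial if and only if $\gamma(\cT)=(0,1)$ and $[\cT]=1$.
\end{enumerate}
\end{Lemma}

\begin{proof}
Suppose $\gamma(\cT)=(0,1)$. Then $M_{\phi(\chi),Y}=\chi(|Y|)$ for all homogeneous $Y$. So a transparent simple object has degree $0$. It is then $s$-transparent, hence trivial. This proves (i).

The image of $\phi$ is a group of invertible objects of degree $0$ on which the quadratic form is trivial. Its group algebra $R$ is therefore a connected \'etale algebra of degree $0$. Let $Y$ be a non-zero homogeneous local $R$-module. The action maps $Y\otimes\phi(\chi)\to Y$ are isomorphisms, so locality forces $\chi(|Y|)=1$ for all $\chi$. Thus $\cT_R^{loc}$ is concentrated in degree $0$.

As $R$ has degree $0$, the twisting does not affect its braiding with any object. So $\one\boxtimes R\boxtimes\one$ is connected \'etale in $\cX\bs\cT\bs\cY$, with category of local modules
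\[
\cX\bs\cT_R^{loc}\bs\cY\simeq\cT_R^{loc}\boxtimes(\cX\bs\cY).
\]
Now (ii) follows from (i) and (F2).

If $\cT\simeq\cZ(\cC)$, then $[\cT]=1$, and $\phi(\chi)=\one_\chi$ gives $\gamma(\cT)=(0,1)$. Conversely, suppose these two conditions hold. By (F2), $\cT_R^{loc}$ contains a Lagrangian algebra $L$. This is a Lagrangian algebra of degree $0$ in $\cT$. Hence $\cT_L$ is graded, and the equivalence $\cT\simeq\cZ(\cT_L)$ preserves degrees.
\end{proof}

\begin{Lemma}\label{lem:group}
$A$-Witt equivalence is an equivalence relation compatible with $\bs$, and the quotient $\Witt(A,s)$ is a group.
\end{Lemma}

\begin{proof}
By Lemma \ref{lem:kernel}, inserting or deleting an $A$-Witt trivial factor does not change whether a twisted product is $A$-Witt trivial. Both $\cB\bs\cB^\dagger$ and $\cB^\dagger\bs\cB\simeq\cB^\dagger\bs\cB^{\dagger\dagger}$ are $A$-Witt trivial.

Write $\cB_1\approx\cB_2$ if, for all $\cX$ and $\cY$, the product $\cX\bs\cB_1\bs\cY$ is $A$-Witt trivial exactly when $\cX\bs\cB_2\bs\cY$ is. This is an equivalence relation compatible with $\bs$. If $\cB_1\bs\cB_2^\dagger$ is $A$-Witt trivial, comparing both products with $\cX\bs\cB_1\bs\cB_2^\dagger\bs\cB_2\bs\cY$ gives $\cB_1\approx\cB_2$. The converse follows by taking $\cX=\mathbf{Vect}$ and $\cY=\cB_2^\dagger$. By Lemma \ref{lem:equiv}, $\approx$ is therefore $A$-Witt equivalence. Inverses are given by $\dagger$.
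\end{proof}

\begin{Theorem}\label{thm:exact}
For every finite abelian group $A$ and every bicharacter $s$, there are central extensions
\begin{gather*}
1\to\Witt\to\Witt(A,s)\xrightarrow{\ \gamma\ }\Gamma(A,s)\to1,\\
1\to\Witt^{pt}\to\Witt^{pt}(A,s)\xrightarrow{\ \gamma\ }\Gamma(A,s)\to1,
\end{gather*}
where the first maps place a category in degree $0$. If $\gamma(\cT)=(0,1)$, then the class of $\cT$ is the image of $[\cT]$.
\end{Theorem}

\begin{proof}
By Lemmas \ref{lem:equiv} and \ref{lem:kernel}(iii), $\gamma$ is constant on equivalence classes. By Proposition \ref{prop:real}, it is already surjective on pointed classes.

A non-degenerate category in degree $0$ is $s$-invertible with invariant $(0,1)$, and twisted products with it are ordinary Deligne products. By Lemma \ref{lem:kernel}(iii), this defines an injective homomorphism from $\Witt$ to the center of $\Witt(A,s)$.

Suppose $\gamma(\cT)=(0,1)$, and let $\cD$ be $\cT$ placed in degree $0$. Then $\cT\bs\cD^\dagger=\cT\boxtimes\cD^{rev}$ is $A$-Witt trivial by Lemma \ref{lem:kernel}(iii). So $\cT$ and $\cD$ have the same class. If $\cT$ is pointed, so is $\cD$. This identifies both kernels.
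\end{proof}

\subsection{The Conjectures}

\begin{Corollary}
Conjectures (C1) and (C2) hold.
\end{Corollary}

\begin{proof}
Both quotients in (C2) are identified with $\Gamma(A,s)$ by $\gamma$. Now let $s$ be trivial. Then $s$-invertible means non-degenerate, and forgetting the grading is a retraction $\Witt(A,s)\to\Witt$. Equation \eqref{eq:Gamma} determines $T$ from an arbitrary $Q$, and \eqref{eq:law} multiplies the forms. So $\Gamma(A,s)$ is the group of quadratic forms on $\hA$. This group is $H^4(\hA[2];\C^\times)$ by \cite{EM}, and $\hA\cong A$.
\end{proof}

Write $A_2=\{a\in A:2a=0\}$. When $\omega$ is non-degenerate, write $\Sp(A)$ for its group of isometries.

\begin{Corollary}\label{cor:Sp}
If $\omega$ is non-degenerate, there is an exact sequence
\[
0\to A_2\to\Gamma(A,s)\to\Sp(A)\to1.
\]
In particular, the last map in \eqref{eq:BDSY} is zero.
\end{Corollary}

\begin{proof}
Homomorphisms $T:\hA\to A$ correspond bijectively to endomorphisms $g$ of $A$, through $ga=a+T(\omega(a,-))$. Put $t=g-1$. The right side of \eqref{eq:Gamma} becomes the bicharacter $\omega(a,tb)\,s(ta,tb)$. It is symmetric if and only if
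\[
\omega(a,tb)\,\omega(ta,b)\,\omega(ta,tb)=1,
\]
that is, if and only if $g\in\Sp(A)$. In that case the solutions $Q$ form a torsor over $\Hom(\hA,\{\pm1\})=A_2$. By \eqref{eq:law}, the map $(T,Q)\mapsto g^{-1}$ is a homomorphism. This gives the sequence.

Finally, $H^5(A[3];\C^\times)\cong\Hom(A/2A,\C^\times)$ by \cite{EM}. So $\Witt(A,s)/\Witt$ has the same order as the third term of \eqref{eq:BDSY}, and maps onto it.
\end{proof}

\section{Gauss Sums and Clifford Groups}\label{sec:clifford}

\subsection{Graded Gauss Sums}

Let $\C^s[A]$ be the algebra with basis $(e_a)_{a\in A}$ and product $e_ae_b=s(b,a)\,e_{a+b}$. It has an antilinear involution $e_a^*=e_a^{-1}=s(a,a)\,e_{-a}$. It also has automorphisms
\[
\iota(e_a)=e_{-a},\qquad\alpha_\chi(e_a)=\chi(a)\,e_a\quad(\chi\in\hA).
\]
Only the scalars are fixed by all the $\alpha_\chi$.

\begin{Definition}
The \emph{graded Gauss sum} of an $s$-invertible triple $(G,q,f)$ is
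\[
W(G)=|G|^{-1/2}\sum_{x\in G}q(x)\,e_{fx}\ \in\ \C^s[A].
\]
We write $\Cl(A,s)$ for the set of all graded Gauss sums.
\end{Definition}

\begin{Proposition}\label{prop:W}
The map $W$ induces a homomorphism from $\Witt^{pt}(A,s)$ to the unitary group of $\C^s[A]$. Its image $\Cl(A,s)$ has scalar subgroup $\mu_8$, and $\gamma$ induces an isomorphism $\Cl(A,s)/\mu_8\cong\Gamma(A,s)$. Moreover, $\C^\times\cdot\Cl(A,s)$ consists exactly of the units $U$ such that $\iota(U)=U$ and every $\alpha_\chi(U)^{-1}U$ is a multiple of a basis element.
\end{Proposition}

\begin{proof}
By \eqref{eq:ptprod}, $W$ is multiplicative. We have
\[
q(x+\phi(\chi))=q(x)\,Q(\chi)\,\chi(fx)\,s(T\chi,fx),
\]
so translating the summation variable by $\phi(\chi)$ gives
\begin{equation}\label{eq:cov}
W(G)=\alpha_\chi(W(G))\cdot Q(\chi)\,e_{T\chi}.
\end{equation}
If $\gamma(G)=(0,1)$, then $W(G)$ is a scalar by \eqref{eq:cov}. It equals the sum of its coefficients, which is the normalized Gauss sum of the metric group $(G,q)$. This lies in $\mu_8$, and it is $1$ if $G$ is $A$-Witt trivial. Hence $W(G)^{-1}=W(G^\dagger)=W(G)^*$ for every $G$, and $W$ descends to classes.

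By \eqref{eq:cov}, $W(G)$ determines $\gamma(G)$, and it is a scalar only if $\gamma(G)=(0,1)$. All of $\mu_8$ occurs, because $W(j(\zeta))=\zeta$. This proves the second claim.

Gauss sums have the two properties in the last claim. Conversely, let $U$ have them, and write $u(\chi)=\alpha_\chi(U)^{-1}U=Q(\chi)e_{T\chi}$. The identity $u(\chi\psi)=\alpha_\chi(u(\psi))\,u(\chi)$ shows that $T$ is a homomorphism and that \eqref{eq:Gamma} holds. The identity $u(\chi^{-1})=\iota(u(\chi))$ shows that $Q$ is even. By Proposition \ref{prop:real}, $(T,Q)=\gamma(G)$ for some $G$. By \eqref{eq:cov}, $UW(G)^{-1}$ is fixed by all $\alpha_\chi$, so it is a scalar.
\end{proof}

\subsection{The Central Product}

Write $A_{(p)}$ for the Sylow $p$-subgroup of $A$, and put $\Gamma_p=\Gamma(A_{(p)},s)$. The definitions give $\Gamma(A,s)=\prod_p\Gamma_p$.

\begin{Theorem}\label{thm:central}
For every $A$ and $s$, there is an isomorphism of extensions of $\Gamma(A,s)$ by $\Witt$,
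\[
\Witt(A,s)\cong\big(\Witt\times\Cl(A,s)\big)\big/\{(j(\zeta),\zeta^{-1}):\zeta\in\mu_8\}.
\]
Furthermore, $\Cl(A,s)\cong\Cl(A_{(2)},s)\times\prod_{p\neq2}\Gamma_p$, compatibly with scalars. In particular, \eqref{eq:main} splits whenever $|A|$ is odd.
\end{Theorem}

\begin{proof}
For $p=2$ and for each odd prime $p$ dividing $|A|$, let $E_p\subset\Witt^{pt}(A,s)$ be the subgroup of classes of triples $(G,q,f)$ such that $G$ is a $p$-group of square order. Such triples are graded by $A_{(p)}$. Since $s$ is trivial between different Sylow subgroups, the $E_p$ commute with one another.

The map $\gamma:E_p\to\Gamma_p$ is surjective. Indeed, take the triple from Proposition \ref{prop:real}, and multiply it by a metric group of order $p$ in degree $0$ if necessary. By Theorem \ref{thm:exact}, the kernel consists of the classes of metric $p$-groups of square order. For $p=2$ it is $j(\mu_8)$. For odd $p$ it has order $2$, and $W$ sends its generator to $-1$.

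Let $p$ be odd. The group $E_p$ is finite. As the orders $|G|$ are squares, the coefficients of the elements of $W(E_p)$ lie in $\mathbb Q(\zeta_{p^n})$ for some $n$. Take the determinant of left multiplication on $\C^s[A_{(p)}]$. This gives a homomorphism from $E_p$ to the roots of unity of that field, namely $\pm\mu_{p^n}$. It sends the generator of the kernel to $(-1)^{|A_{(p)}|}=-1$. So the elements whose determinant has odd order form a subgroup $E_p'$ that maps isomorphically onto $\Gamma_p$.

Put $E=E_2\times\prod_{p\neq2}E_p'$. This is a subgroup of $\Witt^{pt}(A,s)$, and $\gamma:E\to\Gamma(A,s)$ is surjective with kernel $j(\mu_8)$. By Proposition \ref{prop:W}, $W$ is an isomorphism $E\to\Cl(A,s)$, and likewise an isomorphism $E_2\to\Cl(A_{(2)},s)$. By Theorem \ref{thm:exact}, $\Witt(A,s)=\Witt\cdot E$ with $\Witt\cap E=j(\mu_8)$. All the claims follow.
\end{proof}

\begin{Remark}\label{rem:omega}
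Up to isomorphism, the extension \eqref{eq:main} depends only on $(A,\omega)$. Indeed, if $s'$ has the same alternating form as $s$, then $s'=s\cdot\Bil(q_0)$ for some quadratic form $q_0$ on $A$. The map $e_a\mapsto q_0(a)e_a$ is an isomorphism $\C^s[A]\to\C^{s'}[A]$. It sends the Gauss sum of $(G,q,f)$ to that of $(G,q\cdot(q_0\circ f),f)$, which has the same form $m$. So it identifies $\Cl(A,s)$ with $\Cl(A,s')$, and Theorem \ref{thm:central} applies.
\end{Remark}

\subsection{The Non-Degenerate Case}

From now on $\omega$ is non-degenerate. Then $(A,\omega)$ is hyperbolic, so by Remark \ref{rem:omega} we may take
\[
A=B\oplus\widehat B,\qquad s((b,\beta),(b',\beta'))=\beta'(b).
\]
The rule $e_{(b,\beta)}\ket{x}=\beta(x)\ket{x+b}$ identifies $\C^s[A]$ with $\mathrm{End}(\C[B])$. The automorphism $\iota$ is conjugation by $P\ket{x}=\ket{-x}$. Every $\alpha_\chi$ is inner, since $\alpha_{\omega(a,-)}(U)=e_a^{-1}Ue_a$. Proposition \ref{prop:W} therefore gives the following.

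\begin{Corollary}\label{cor:normalizer}
The group $\C^\times\cdot\Cl(A,s)$ consists of the invertible operators on $\C[B]$ that commute with $P$ and normalize the Heisenberg group $\{\lambda e_a:\lambda\in\C^\times,\ a\in A\}$.
\end{Corollary}

For $U\in\Cl(A,s)$, define $g_U\in\Sp(A)$ by $Ue_aU^{-1}\in\C^\times e_{g_Ua}$. By \eqref{eq:cov}, this is the map of Corollary \ref{cor:Sp}.

\begin{Remark}
The group $\Gamma(A,s)$ is thus a subgroup of the projective Clifford group of $B$. That group splits over $\Sp(A)$ if and only if $4\nmid|B|$ \cite[Theorem 1.1]{Galindo}; see also \cite{KT}. So the sequence of Corollary \ref{cor:Sp} does not split when $4$ divides $|B|$. The third term of \eqref{eq:BDSY} should then be read as an extension rather than a semidirect product.
\end{Remark}

Let $N$ be even, and define operators on $\C[\Z/N]$ by
\begin{gather*}
X\ket{x}=\ket{x+1},\qquad Z\ket{x}=\zeta_N^x\ket{x},\\
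D\ket{x}=\zeta_{2N}^{x^2}\ket{x},\qquad F\ket{x}=N^{-1/2}\sum_y\zeta_N^{xy}\ket{y}.
\end{gather*}
We have $FZF^{-1}=X^{-1}$, $FXF^{-1}=Z$ and $F^2=P$. Completing the square and using $\sum_{y}\zeta_{2N}^{y^2}=\zeta_8\sqrt N$ gives $DFDFD=\zeta_8F^{-1}$. Hence
\begin{equation}\label{eq:FD}
F^4=1,\qquad F^2D=DF^2,\qquad(FD)^3=\zeta_8.
\end{equation}
Both $D$ and $F$ belong to $\Cl(A,s)$ for $B=\Z/N$. Indeed,
\[
\zeta_8^{-1}D=N^{-1/2}\sum_t\zeta_{2N}^{-t^2}Z^t
\]
is a graded Gauss sum. So is its conjugate by $F$, and $\zeta_8F=D(FDF^{-1})D$. The matrices $g_D$ and $g_F$ are an elementary matrix and a quarter turn, and they generate $\SL_2(\Z/N)$.

\subsection{The Splitting Criterion}

\begin{Theorem}\label{thm:split}
Let $A=B\oplus\widehat B$ as above. Write $B_{(2)}=\bigoplus_{i=1}^r\Z/2^{k_i}$ with $0=k_0<k_1\leq\dots\leq k_r$. The extension \eqref{eq:main} splits if and only if
\begin{equation}\label{eq:gap}
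k_i-k_{i-1}\geq2\qquad\text{for all }1\leq i\leq r.
\end{equation}
If \eqref{eq:gap} fails, the three-fermion class $j(-1)$ lies in the commutator subgroup of $\Witt(A,s)$.
\end{Theorem}

By Theorem \ref{thm:central} we may assume that $B$ is a 2-group. Put $N_i=2^{k_i}$ and $\Cl=\Cl(A,s)$, and write $X_i,Z_i,D_i,F_i$ for the operators on the $i$-th tensor factor of $\C[B]$. It suffices to prove two statements: $-1\in[\Cl,\Cl]$ when \eqref{eq:gap} fails, and $\Cl$ retracts onto $\mu_8$ when \eqref{eq:gap} holds. For the first, note that the kernel of a split central extension meets the commutator subgroup trivially.

\subsubsection{The obstruction}

Suppose that \eqref{eq:gap} fails. Commutators may be computed in the group of Corollary \ref{cor:normalizer}. If $k_1=1$, then $X_1$ and $Z_1$ belong to that group, and their commutator is $-1$.

Otherwise $n=N_{i+1}/N_i\in\{1,2\}$ for some $i\geq1$. Let $C$ be the diagonal operator with entries $\zeta_{N_i}^{x_ix_{i+1}}$. Let $\Sigma$ be the permutation operator of the automorphism $x_{i+1}\mapsto x_{i+1}+nx_i$ of $B$. Both normalize the Heisenberg group and commute with $P$, and
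\[
\Sigma^{-1}C\Sigma=C\,D_i^{2n}.
\]
Hence $D_i^4\in[\Cl,\Cl]$. By \eqref{eq:FD}, $-1=(F_iD_i)^{12}$ is congruent to $F_i^{12}D_i^{12}=D_i^{12}$ modulo commutators. Thus $-1\in[\Cl,\Cl]$.

\subsubsection{The splitting}

Now assume \eqref{eq:gap}. Write $A=\bigoplus_iV_i$ with $V_i=(\Z/N_i)^2$, so that $e_{(x,y)}=X_i^xZ_i^y$ on $V_i$. For the rest of the proof, $i$ and $j$ denote indices. An element $g\in\Sp(A)$ has blocks $g_{ij}:V_j\to V_i$ of the form
\[
g_{ij}=\max(1,N_i/N_j)\,\tilde g_{ij},
\]
where $\tilde g_{ij}$ is an integer $2\times2$ matrix defined modulo $\min(N_i,N_j)$. Write $u^*$ for the adjugate of a $2\times2$ matrix $u$. Since $g$ preserves $\omega$,
\begin{equation}\label{eq:adj}
\widetilde{(g^{-1})}_{ij}=(\tilde g_{ji})^*.
\end{equation}
For $i\neq j$, a product $g_{ij}g'_{ji}$ equals $2^{|k_i-k_j|}\tilde g_{ij}\tilde g'_{ji}$, which is divisible by $4$. So reducing the diagonal blocks of $g_U$ modulo $4$ is a homomorphism. By \eqref{eq:adj} it takes values in $\SL_2(\Z/4)^r$, and the $D_i$ and $F_i$ show that it is surjective. Let $\Cl_4$ be its kernel. Then $\Cl$ is generated by $\Cl_4$ and the $D_i$ and $F_i$, and $D_i^4\in\Cl_4$.

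We first construct two conjugation invariant characters of $\Cl_4$. Let $I$ be the set of indices $i$ for which $k_i$ is odd.

\begin{Lemma}\label{lem:lambda}
There is a character $\lambda_0:\Cl_4\to\mu_8$ that is the identity on $\mu_8$ and is invariant under conjugation by $\Cl$. It satisfies $\lambda_0(D_i^4)=1$ for $i\in I$ and $\lambda_0(D_i^4)=-1$ for $i\notin I$.
\end{Lemma}

\begin{proof}
For $h=2a\in2A$, put $\hat e_h=s(a,a)\,e_a^2=s(a,a)^2e_{2a}$. This depends only on $h$, and
\begin{equation}\label{eq:hat}
\hat e_h\hat e_{h'}=\omega(a',a)^2\,\hat e_{h+h'}\qquad(h=2a,\ h'=2a').
\end{equation}
Let $U\in\Cl$ and $g=g_U$, and write $Ue_aU^{-1}=t\,e_{ga}$. Applying $\iota$ gives $Ue_{-a}U^{-1}=t\,e_{-ga}$. Multiplying the two equations gives $t^2=s(ga,ga)/s(a,a)$. Hence
\begin{equation}\label{eq:equivariant}
U\hat e_hU^{-1}=\hat e_{gh}.
\end{equation}

\emph{An invariant line.} Put $m_i=\lfloor k_i/2\rfloor\geq1$. Let $H_i\subset V_i$ be generated by $(2^{k_i-m_i},0)$ and $(0,2^{m_i})$. Then $H=\bigoplus_iH_i$ is a Lagrangian subgroup contained in $2A$. The operators $\hat e_h$ with $h\in H$ therefore commute, and their joint eigenspaces are lines. Put $v=\bigotimes_iv_i$, where
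\[
v_i=\sum_{t\bmod2^{m_i}}\ket{2^{m_i+1}t}\quad(i\in I),\qquad
v_i=\sum_{t\bmod2^{m_i}}(-1)^t\,\ket{2^{m_i-1}(2t+1)}\quad(i\notin I).
\]
Then $\hat e_hv=\varepsilon(h)v$ for $h\in H$. On both generators of $H_i$, the value of $\varepsilon$ is $1$ if $i\in I$ and $-1$ if $i\notin I$. On $H$, the factor in \eqref{eq:hat} is an alternating bicharacter with values $\pm1$. It follows that $\varepsilon$ takes values $\pm1$, is constant on cosets of $2H$, and is multiplicative across the summands $H_i$. In particular, $\varepsilon$ is trivial on the subgroup $2^{m_i+1}V_i\subset H_i$. This subgroup is $2H_i$ if $i\notin I$, and is generated by $2H_i$ and the first generator if $i\in I$.

Let $U\in\Cl_4$, $g=g_U$ and $h\in H_i\subset2^{m_i}V_i$. Then $g_{ii}h-h\in2^{m_i+2}V_i\subset2H_i$. For $j\neq i$ we have $g_{ji}h\in2^{m_j+1}V_j$, because \eqref{eq:gap} gives
\[
m_i\geq m_j+1\quad(j<i),\qquad m_i+k_j-k_i\geq m_j+1\quad(j>i).
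\]
Hence $gh\in H$ and $\varepsilon(gh)=\varepsilon(h)$. By \eqref{eq:equivariant}, $U^{-1}v$ has the same eigenvalues as $v$. So $Uv=\lambda_0(U)v$ for a character $\lambda_0$ of $\Cl_4$.

\emph{Its values.} Write $\varepsilon(h)\hat e_h=\kappa(h)e_h$. These operators form a group, and $\kappa$ is even, so $\kappa$ is a quadratic form on $H$. Their average $\Pi$ is the projector onto $\C v$. The trace of $e_a\Pi$ is $\kappa(a)^{-1}$ for $a\in H$ and $0$ otherwise. For $U=W(G)\in\Cl_4$ we obtain
\[
\lambda_0(U)=\tr(U\Pi)=|G|^{-1/2}\sum_{x\in f^{-1}(H)}q(x)\,\kappa(fx)^{-1}.
\]
This number has modulus one, so it lies in $\mu_8$ by (F3).

\emph{Invariance.} For $i\in I$, we have $D_iv_i=v_i$, and $F_iv_i$ is a positive multiple of $\sum_t\ket{2^{m_i}t}$. For $i\notin I$, we have $D_iv_i=\zeta_8v_i$ and $F_iv_i\in\C v_i$. This gives the values $\lambda_0(D_i^4)$. It also shows that $Lv$ is not orthogonal to $v$ when $L$ is any $D_i$ or $F_i$. For $U\in\Cl_4$, the vectors $v$ and $Lv$ are eigenvectors of the unitary operator $U$, with eigenvalues $\lambda_0(U)$ and $\lambda_0(L^{-1}UL)$. These eigenvalues must therefore agree.
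\end{proof}

\begin{Lemma}\label{lem:nu}
There is a homomorphism $\nu:\Cl_4\to\F_2$ that vanishes on $\mu_8$ and is invariant under conjugation by $\Cl$. It satisfies $\nu(D_i^4)=1$ for $i\in I$ and $\nu(D_i^4)=0$ for $i\notin I$.
\end{Lemma}

\begin{proof}
Let $g=g_U$ with $U\in\Cl_4$. For $i\in I$ we have $k_i\geq3$, so we may write $g_{ii}\equiv1+4Y_i(g)\pmod8$ with $Y_i(g)\in M_2(\F_2)$. For $i,j\in I$, write $i\sim j$ if $|k_i-k_j|=2$; this forces $j=i\pm1$. Let $\bar g_{ij}$ be $\tilde g_{ij}$ modulo $2$. Block multiplication and \eqref{eq:gap} give
\begin{equation}\label{eq:blocks}
Y_i(gg')=Y_i(g)+Y_i(g')+\sum_{j\sim i}\bar g_{ij}\bar g'_{ji},\qquad
\overline{(gg')}_{ij}=\bar g_{ij}+\bar g'_{ij}\quad(i\sim j).
\end{equation}
In the second formula, a term $g_{il}g'_{lj}$ with $l\neq i,j$ acquires an extra factor of $4$, because $l$ does not lie between $i$ and $j$. Applying \eqref{eq:blocks} to $g^{-1}g$ and using \eqref{eq:adj}, we find
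\begin{equation}\label{eq:trace}
\bar g_{ij}=(\bar g_{ji})^*\quad(i\sim j),\qquad\tr Y_i(g)=\sum_{j\sim i}\det\bar g_{ji}.
\end{equation}

Choose $\rho,\sigma\in\SL_2(\F_2)$ of orders $3$ and $2$. Then $\F_4=\F_2[\rho]$ and $M_2(\F_2)=\F_4\oplus\F_4\sigma$. On $\F_4$ the adjugate is the Galois conjugation, and $\sigma z=z^*\sigma$. For $u=z+w\sigma$ we have
\[
u^*=z^*+w\sigma,\qquad\tr u=z+z^*,\qquad\det u=zz^*+ww^*.
\]
Put $n(u)=zz^*$, and define
\[
\nu(U)=\sum_{i\in I}\tr\big(\rho\,Y_i(g)\big)+\sum_{i<j,\ i\sim j}n(\bar g_{ji}).
\]

By \eqref{eq:blocks} and \eqref{eq:trace}, a pair $i<j$ with $i\sim j$ contributes
\[
\tr\big(\rho\,(u^*u'+uu'^*)\big)+n(u+u')+n(u)+n(u')
\]
to $\nu(UU')+\nu(U)+\nu(U')$, where $u=\bar g_{ji}$ and $u'=\bar g'_{ji}$. The $\F_4$-component of $u^*u'+uu'^*$ is $z^*z'+zz'^*\in\F_2$, and $\tr\rho=1$. So the first term is $z^*z'+zz'^*$. The other three terms add up to the same element. Thus $\nu$ is a homomorphism.

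It remains to check invariance under conjugation by $\ell\in\SL_2(\Z/N_i)$ acting on $V_i$. If $i\notin I$, no term of $\nu$ changes. If $i\in I$, the changes are
\[
Y_i\mapsto\bar\ell\,Y_i\,\bar\ell^{-1},\qquad\bar g_{ij}\mapsto\bar\ell\,\bar g_{ij},\qquad\bar g_{ji}\mapsto\bar g_{ji}\,\bar\ell^{-1},
\]
where $\bar\ell$ is $\ell$ modulo $2$. For $\bar\ell=\rho$, every term is preserved. For $\bar\ell=\sigma$, we have
\[
\tr(\rho\,\sigma Y_i\sigma)=\tr(\rho Y_i)+\tr Y_i,\qquad n(\sigma u)=n(u\sigma)=n(u)+\det u.
\]
The total change is then zero by \eqref{eq:trace}. Since $\rho$ and $\sigma$ generate $\SL_2(\F_2)$, this proves invariance.

Finally, let $U=D_i^4$. If $i\notin I$, every term of $\nu$ vanishes. If $i\in I$, only $Y_i$ contributes. It is a non-zero nilpotent matrix, hence of the form $1+w\sigma$, and $\tr(\rho Y_i)=1$.
\end{proof}

We can now finish the proof of Theorem \ref{thm:split}. The character $\lambda=\lambda_0\cdot(-1)^\nu$ of $\Cl_4$ is conjugation invariant, is the identity on $\mu_8$, and satisfies $\lambda(D_i^4)=-1$ for every $i$. So $\overline{\Cl}=\Cl/\ker\lambda$ is a central extension of $\SL_2(\Z/4)^r$ by $\mu_8$. By \eqref{eq:FD}, the images $x_i$ of $F_i$ and $y_i$ of $\zeta_8^{-3}D_i$ satisfy
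\[
x_i^4=y_i^4=(x_iy_i)^3=[x_i^2,y_i]=1.
\]
Modulo the central element $x_i^2$, these relations present $S_4$. Hence $x_i$ and $y_i$ generate a group of order at most $48$. These groups commute for different $i$, so together they generate a subgroup of order at most $48^r$. It maps onto $\SL_2(\Z/4)^r$, which has order $48^r$. It is therefore a complement to $\mu_8$ in $\overline{\Cl}$, and $\Cl$ retracts onto $\mu_8$. \qed

\subsection{Examples}

\begin{Example}
Let $B=(\Z/2)^n$ with $n\geq1$. Then $P=1$, so $\Gamma(A,s)$ is the whole projective Clifford group on $n$ qubits. The group $\Cl(A,s)$ is the $n$-qubit Clifford group with scalars $\mu_8$, of order $8\cdot4^n\,|\Sp_{2n}(\F_2)|$. The extension \eqref{eq:main} does not split. For $n=1$ we recover the quotient $S_4$ of \cite{BDSY} and the Clifford group of \cite{IWFS}.
\end{Example}

\begin{Example}
Let $B=\Z/N$. Then $\Gamma(A,s)$ has order $\gcd(N,2)^2\,|\SL_2(\Z/N)|$. The extension \eqref{eq:main} splits if and only if $N\not\equiv2\pmod4$. For prime $N$ this agrees with the pointed computation of \cite{IWFS}.
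\end{Example}

\begin{Example}
Let $G$ be a finite group. By Theorem \ref{thm:central}, a homomorphism $G\to\Gamma(A,s)$ lifts to $\Witt(A,s)$ exactly when the pullback of the class of $\Cl(A,s)$ is killed by
\[
j_*:H^2(G;\mu_8)\to H^2(G;\Witt).
\]
The lifts then form a torsor over $\Hom(G,\Witt)$. If \eqref{eq:gap} holds, a lift always exists. For $B=\Z/2$, the Klein group $A_2\subset\Gamma(A,s)$ does not lift: any two lifts of its generators have the three-fermion class as their commutator.
\end{Example}

\section{Outlook and Challenges}\label{sec:outlook}

Under the identification made in \cite{BDSY}, Theorems \ref{thm:central} and \ref{thm:split} compute the Brauer--Picard group of $\mathbf{3Vect}(B[1])$ for every finite abelian group $B$. They also settle the first step in the construction of its graded extensions. The later obstructions, in $H^4(G;A)$ and $H^6(G;\C^\times)$, involve the higher homotopy groups of the Brauer--Picard space, and we have not computed them.

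When $\omega$ is degenerate and $|A|$ is even, Theorem \ref{thm:central} determines the extension class, but we have no criterion for its vanishing as simple as \eqref{eq:gap}. Finally, we have only treated sylleptic structures whose underlying braiding is trivial. Allowing a non-trivial braiding changes the notion of a graded braided category itself, and our construction of pointed representatives would have to be reexamined.

\end{document}
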